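\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\KA}{\mathit{KA}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}

\title{On Ku\v cera--G\'acs theorems for strong notions of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
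We determine exactly which sequences can be computed from a Demuth random oracle. For a sequence $A$, let $\delta_A(n)$ be the a priori complexity of the first $n$ bits of $A$ minus their prefix-free complexity given~$n$. We prove that some Demuth random sequence computes $A$ if and only if $\delta_A(f(k))\leq k+O(1)$ for every $\omega$-c.a.\ function~$f$, and that in this case $n+O(\log n)$ bits of a suitable oracle suffice to recover $n$ bits of~$A$. An exact answer was previously known for c.e.\ sets (by results of Ku\v cera and Nies and of Greenberg and Turetsky). The same construction characterizes the bases for Demuth randomness, and shows that $A$ is computed by a 2-random sequence if and only if $\liminf_n\delta_A(n)<\infty$. Finally, we prove that every weakly 2-generic sequence is computed by a weakly 2-random sequence, which strengthens a theorem of Bienvenu and Porter.
\end{abstract}

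\section{Introduction}

According to the Ku\v cera--G\'acs theorem~\cite{Kucera,Gacs}, every sequence is computed by some Martin-L\"of random sequence. This ceases to be true as soon as one asks for slightly more randomness, and much work has gone into finding out what survives. Most of it concerns c.e.\ sets. A c.e.\ set is computed by a Martin-L\"of random sequence that does not compute $\emptyset'$ exactly when it is $K$-trivial~\cite{HNS,Covering}, and by a Demuth random sequence exactly when it is strongly jump-traceable~\cite{KN,GT}. Bienvenu and Porter~\cite{BP} took up the same question for generic sequences. They proved that each Demuth random sequence computes a 1-generic but forms a minimal pair with each pb-generic, whereas weakly 2-random sequences can compute members of any given comeager set.

Each of these results is about a special class of targets. Behind them lies a general question: given an \emph{arbitrary} sequence $A$, can one tell from $A$ alone whether it is computed by a sequence with a given level of randomness? We answer this question for Demuth randomness, the notion at the center of~\cite{BP}. The answer depends only on the number of bits $\delta_A(n)$ that one saves, in describing the first $n$ bits of $A$, by being told the value of~$n$. Some Demuth random sequence computes $A$ if and only if this number stays small along every $\omega$-c.a.\ sequence of lengths (Theorem~\ref{thm:demuth}).

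The proof produces a reduction with use $n+O(\log n)$, so Demuth random sequences, taken together, compute the same sequences under Turing and under weak truth-table reductions. It also gives a short proof of the theorem of Greenberg and Turetsky in a stronger form, a characterization of the bases for Demuth randomness, and a criterion for being computed by a 2-random sequence. For weak 2-randomness we do not obtain a criterion of this kind, but we show that \emph{all} weakly 2-generic sequences are computed by weakly 2-random ones. This fails for pb-genericity.

\section{Notation and background}

For standard material we refer to~\cite{DH,Nies,SUV}. A \emph{sequence} is an element of $\cs$, and $\mu$ is Lebesgue measure. We write $\Lambda$ for the empty string, $\preceq$ for the prefix relation, $X\uh n$ for the first $n$ bits of $X$, and $\rho^-$ for a nonempty string $\rho$ with its last bit removed. A \emph{cylinder of length $n$} is the set of sequences extending some given string of length~$n$. If $\U$ is effectively open, $\U[s]$ is the clopen part of $\U$ enumerated by stage~$s$. For a Turing functional $\Phi$ we let $\Phi^{-1}(\sigma)=\{X\mid\Phi^X\succeq\sigma\}$. We say that $X$ computes $A$ \emph{with use $u$} if $A\uh n$ can be computed from $X\uh u(n)$, uniformly in~$n$. Logarithms are to base~2, and throughout the paper
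\[
\ell(n)=\lceil\log(n+2)\rceil,\qquad u(n)=n+4\ell(n).
\]

A function $f:\omega\to\omega$ is \emph{$\omega$-c.a.} if it has a computable approximation $f_s$ such that the number of changes of $f_s(k)$ is bounded by a computable function of~$k$; equivalently, $f\leq_{wtt}\emptyset'$. It is $\omega$-c.a.\ \emph{relative to $A$} if the approximation and the bound are both $A$-computable. The \emph{settling time} of a convergent approximation at $k$ is the last stage at which its value at $k$ changes, or $0$ if there is none.

A \emph{Demuth test} is a sequence $(\V_k)_{k\in\omega}$ of effectively open sets with $\mu(\V_k)\leq2^{-k}$ whose indices are given by an $\omega$-c.a.\ function. A sequence \emph{passes} the test if it lies in only finitely many $\V_k$, and it is \emph{Demuth random} if it passes all Demuth tests. A sequence is \emph{2-random} if it is Martin-L\"of random relative to $\emptyset'$, and \emph{weakly 2-random} if it lies in no null $\Pi^0_2$ class. It is \emph{weakly 2-generic} if it has a prefix in every dense $\Sigma^0_2$ set of strings. The notion of pb-genericity~\cite{DJS}, which lies between 1-genericity and weak 2-genericity, will only appear in comments.

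A \emph{semimeasure} is a function $\nu$ from strings to $[0,1]$ with $\nu(\sigma)\geq\nu(\sigma0)+\nu(\sigma1)$. We fix a lower semicomputable semimeasure $\M$ that dominates all others up to a multiplicative constant, together with a computable nondecreasing sequence of rational-valued semimeasures $\M_s$ converging to it. The \emph{a priori complexity} of $\sigma$ is $\KA(\sigma)=-\log\M(\sigma)$, and $K(\sigma\mid n)$ is prefix-free complexity conditional on~$n$. Two standard facts will be used.
\begin{itemize}
\item[(A)] For every Turing functional $\Phi$, we have $\mu(\Phi^{-1}(\sigma))=O(\M(\sigma))$.
\item[(B)] If $y(\sigma,n)\geq0$ is lower semicomputable and $\sum_\sigma y(\sigma,n)\leq1$ for all $n$, then $y(\sigma,n)=O(2^{-K(\sigma\mid n)})$.
\end{itemize}

\begin{definition}
The \emph{gain} of a sequence $A$ at length $n$ is
\[
\delta_A(n)=\KA(A\uh n)-K(A\uh n\mid n).
\]
\end{definition}

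Up to additive constants, the gain lies between $0$ and $K(n)$. It is large when the number $n$ carries information that helps to describe $A\uh n$.

\section{Demuth randomness vs.\ Kolmogorov complexity}

This section is devoted to our main result and its consequences.

\begin{theorem}\label{thm:demuth}
For every $A\in\cs$, the following are equivalent.
\begin{itemize}
\item[(i)] Some Demuth random sequence computes $A$.
\item[(ii)] Some Demuth random sequence computes $A$ with use $u$.
\item[(iii)] For every $\omega$-c.a.\ function $f$, we have $\delta_A(f(k))\leq k+O(1)$.
\item[(iv)] There is a computable function $b$ such that, for every $\omega$-c.a.\ function $f$, we have $\delta_A(f(k))\leq b(k)$ for almost all~$k$.
\end{itemize}
\end{theorem}

The shape of (iii) comes from H\"olzl, Kr\"aling, Stephan and Wu~\cite{HKSW}, who characterized Demuth randomness itself by initial segment complexity at $\omega$-c.a.\ lengths. The implication from (iii) to (i) is in the spirit of the ``no randomness from nothing'' theorems, which are discussed in~\cite{Rute} for computable measures and in~\cite{BHPS} for semimeasures. Here, however, no measure or functional is given in advance, and we have to build one functional that works against all the tests.

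\subsection{Two lemmas on tests}

The easy direction of Theorem~\ref{thm:demuth} rests on the following observation.

\begin{lemma}\label{lem:cover}
For every Turing functional $\Phi$ there are a constant $c$ and uniformly effectively open sets $\Y_{n,j}$ with $\mu(\Y_{n,j})\leq2^{-j}$ such that $X\in\Y_{n,j}$ whenever $\Phi^X=A$ and $\delta_A(n)\geq j+c$.
\end{lemma}

\begin{proof}
By (A), choose $c$ with $\mu(\Phi^{-1}(\sigma))\leq2^c\M(\sigma)$ for all $\sigma$. Let $\Y_{n,j}$ be the union of those sets $\Phi^{-1}(\sigma)[s]$, with $|\sigma|=n$, whose measure is at most $2^{-j-K(\sigma\mid n)}$. This condition is c.e., and $\mu(\Y_{n,j})\leq\sum_\sigma2^{-j-K(\sigma\mid n)}\leq2^{-j}$. If $\sigma=A\uh n$ and $\delta_A(n)\geq j+c$, then $\mu(\Phi^{-1}(\sigma))\leq2^{-j-K(\sigma\mid n)}$, so all of $\Phi^{-1}(\sigma)$ is contained in $\Y_{n,j}$.
\end{proof}

If $f$ is $\omega$-c.a., then $(\Y_{f(k),k})_{k\in\omega}$ is a Demuth test. So if $X$ is Demuth random and $\Phi^X=A$, then $\delta_A(f(k))<k+c$ for almost all $k$. This proves (i)$\Rightarrow$(iii). The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are trivial, so only (iv)$\Rightarrow$(ii) remains.

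Let $\F$ be a class of functions. A \emph{clopen $\F$-test} is a sequence $(\C_j)_{j\in\omega}$ of clopen sets with $\mu(\C_j)\leq2^{-j}$ whose canonical codes are given by a function in~$\F$. As before, passing it means lying in only finitely many $\C_j$. The next lemma is known (see~\cite{HKSW,BDGNT}). We include the proof because we will also need its relativization.

\begin{lemma}\label{lem:clopen}
If $\F$ is the class of $\omega$-c.a.\ functions, then a sequence that passes all clopen $\F$-tests is Demuth random.
\end{lemma}

\begin{proof}
Let $(\V_k)$ be a Demuth test. Let $r(j)$ be the maximum of $j$ and of the last stage $s$ at which $\lfloor4^j\mu(\V_k[s])\rfloor$ increases for some $k\leq j$. For each guess at the indices of $\V_0,\dots,\V_j$, the natural approximation to $r(j)$ changes at most $(j+1)(4^j+1)$ times. Hence $r$ is $\omega$-c.a., and $\mu(\V_k\setminus\V_k[r(j)])\leq4^{-j}$ for $k\leq j$. Put
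\[
\C_j=\V_j[r(j)]\cup\bigcup_{k<j}\bigl(\V_k[r(j)]\setminus\V_k[r(j-1)]\bigr).
\]
Then $\mu(\C_j)\leq2^{-j}+j4^{1-j}\leq3\cdot2^{-j}$, so $(\C_{j+2})_{j\in\omega}$ is a clopen $\F$-test. If $X\in\V_k$, then $X\in\C_j$ for the least $j\geq k$ such that $X\in\V_k[r(j)]$. Thus a sequence that fails the given test also fails the new one.
\end{proof}

\subsection{Checkpoint arguments}\label{sec:construction}

We prove the remaining implication in a more general form, which we will apply again in Section~\ref{sec:lowness}. Call a nonempty class $\F$ of functions \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(a)] A function belongs to $\F$ whenever it can be computed from finitely many members of $\F$ with a computable bound on the arguments queried.
\item[(b)] Every member of $\F$ has a computable approximation whose settling time function belongs to~$\F$.
\end{itemize}
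The $\omega$-c.a.\ functions form an admissible class. In view of Lemma~\ref{lem:clopen}, the next theorem therefore completes the proof of Theorem~\ref{thm:demuth}.

\begin{theorem}\label{thm:coding}
Let $\F$ be admissible and let $b:\omega\to\omega$ be computable. Suppose that for every $f\in\F$ we have $\delta_A(f(k))\leq b(k)$ for almost all~$k$. Then some sequence passes all clopen $\F$-tests and computes $A$ with use~$u$.
\end{theorem}

Let us first explain the idea. Picture the oracles as a fluid that enters the binary tree at the root and is pushed along the branches, an oracle that has reached $\sigma$ being one that has output $\sigma$. As shown by Zvonkin and Levin~\cite{ZL}, the fluid can be distributed according to~$\M$. The danger is that all the oracles travelling along $A$ lie in some component $\C$ of a test. If $\C$ were known, we could keep it at the root. But our guess at $\C$ changes, and oracles that have moved cannot be recalled.

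We therefore place a \emph{checkpoint} at a length that no oracle has reached yet, and let through only the oracles outside $\C$. When $\C$ changes, we dismantle the checkpoint and rebuild it further on. Nothing is lost in doing so, since the oracles held at the old checkpoint may now move again. Let $n$ be the final position of the checkpoint. It can obstruct $A$ only if $\C$ contains more than half of the oracles that reach $A\uh n$. In that case the number $n$, which reveals the final version of $\C$, helps to describe $A\uh n$, and so $\delta_A(n)$ is large.

There is a second difficulty. We cannot list the relevant tests effectively, and each of them may obstruct $A$ finitely often. So the oracle has to tell the functional which tests to check, and from which point on. For this purpose the fluid is split into two streams at each checkpoint, and the successive choices made by an oracle form a \emph{signal}. We now give the details.

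\paragraph{Rounding.} As in Levin's proof of the Ku\v cera--G\'acs theorem (see~\cite{BS}), we control the use by rounding $\M$ up. Let $\gamma_n=2^{-n-2\ell(n)}$ and $\beta_n=2^{-n}/(n+2)$, so that $2\beta_{n+1}+2\gamma_{n+1}\leq\beta_n$. Let $m_s(\Lambda)=1$, and for $|\sigma|=n>0$ let $m_s(\sigma)$ be the least multiple of $\gamma_n$ that is at least $\frac12\M_s(\sigma)+\beta_n$. For every string $\sigma$ of length $n$,
\[
m_s(\sigma0)+m_s(\sigma1)\leq\tfrac12\M_s(\sigma)+2\beta_{n+1}+2\gamma_{n+1}\leq\tfrac12\M_s(\sigma)+\beta_n\leq m_s(\sigma).
\]
So $(m_s)$ is a nondecreasing sequence of semimeasures. For each $\sigma$ it is eventually constant, with a positive final value $m(\sigma)\geq\frac12\M(\sigma)$.

\paragraph{Tests and signals.} Let $(\varphi_e)$ list the binary partial computable functions. To define $\C^e_{j,s}$, look for the largest $t<s$ such that $\varphi_e(j,t)$ converges within $s$ steps to the code of a clopen set that has measure at most $2^{-j}$ and is a union of cylinders of length~$s$. Let $\C^e_{j,s}$ be this set, or $\emptyset$ if there is no such~$t$. Call $e$ \emph{valid} if $\C^e_{j,s}$ reaches a limit $\C^e_j$ for each $j$, and the settling time function of this approximation belongs to~$\F$.

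Every clopen $\F$-test equals $(\C^e_j)_{j\in\omega}$ for some valid $e$. Indeed, let $\varphi_e$ be an approximation to its codes as in (b). The settling time of $\C^e_{j,s}$ can be computed from that of $\varphi_e(j,\cdot)$, so (a) applies.

Let $\rho_0,\rho_1,\dots$ list all strings in length-lexicographic order, and fix a strictly increasing computable function $g$ with
\begin{equation}\label{eq:g}
g(|\rho_k|)\geq b(k)+6|\rho_k|\quad\text{for all }k.
\end{equation}
A string $\rho$ \emph{mentions} $e$ if $\rho(\langle e,i\rangle)=1$ for some~$i$. Let $\U_{\rho,s}$ be the union of the sets $\C^e_{j,s}$ such that $\rho$ mentions $e$ and $g(|\rho|)\leq j<g(|\rho|+1)$. Since $\rho$ mentions at most $|\rho|$ indices,
\begin{equation}\label{eq:small}
\mu(\U_{\rho,s})\leq|\rho|\,2^{1-g(|\rho|)}\leq2^{|\rho|-g(|\rho|)}.
\end{equation}

\paragraph{Checkpoints.} Let $t_s(\rho)$ be the last stage $t\leq s$ such that $\U_{\rho',t}\neq\U_{\rho',t-1}$ for some $\rho'\preceq\rho$, or $0$ if there is none. The position of the checkpoint of $\rho$ at stage $s$ is
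\[
d_s(\rho)=t_s(\rho)+2^{|\rho|}.
\]
It is nondecreasing in $s$, and it increases strictly when $\rho$ is extended. Note that $\U_{\rho,s}=\U_{\rho,t_s(\rho)}$, so this set is a union of cylinders of length $d_s(\rho)$.

Let $Z_s(n)$ be the set of $\preceq$-minimal strings $\rho$ with $d_s(\rho)\geq n$. These are the signals carried by the streams at length~$n$. The following properties are immediate from the monotonicity of $d_s(\rho)$.
\begin{itemize}
\item[(Z1)] Every sequence has exactly one prefix in $Z_s(n)$, and it has length at most $\ell(n)$.
\item[(Z2)] Every member of $Z_{s-1}(n)$ extends exactly one member of $Z_s(n)$.
\item[(Z3)] Every $\rho\in Z_s(n+1)$ has exactly one prefix in $Z_s(n)$, which we denote by $\hat\rho$. Either $\hat\rho=\rho$, or else $\hat\rho=\rho^-$ and $d_s(\hat\rho)=n$.
\end{itemize}

\paragraph{The construction.} At stage $s$ we define a clopen set $\D_s(\sigma,\rho)$, called a \emph{cell of length $|\sigma|$}, for every string $\sigma$ and every $\rho\in Z_s(|\sigma|)$. Its \emph{capacity} is $4^{-|\rho|}m_s(\sigma)$, which by (Z1) is a multiple of $2^{-u(|\sigma|)}$. Cells of length greater than $s$ will be empty. We maintain three invariants.
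\begin{itemize}
\item[(I1)] A cell of length $n$ is a union of cylinders of length $u(n)$, and its measure is at most its capacity.
\item[(I2)] The cells of any one length are pairwise disjoint.
\item[(I3)] For $i\in\{0,1\}$ and $\rho\in Z_s(|\sigma|+1)$, we have $\D_s(\sigma i,\rho)\subseteq\D_s(\sigma,\hat\rho)$. If $\hat\rho\neq\rho$, then moreover $\D_s(\sigma i,\rho)\cap\U_{\hat\rho,s}=\emptyset$.
\end{itemize}
At stage $0$, let $\D_0(\Lambda,\Lambda)=\cs$ and let all other cells be empty. Stage $s>0$ has two steps.

\medskip\noindent\emph{Merging.} Start by letting $\D_s(\sigma,\rho)$ be the union of the cells $\D_{s-1}(\sigma,\rho')$ with $\rho'\in Z_{s-1}(|\sigma|)$ and $\rho'\succeq\rho$.

\medskip\noindent\emph{Filling.} As long as some cylinder of length $u(n)$ can be added to some cell of length $n\leq s$ without violating the invariants, add one.

\medskip
There are only finitely many such cylinders and cells, so filling terminates.

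\begin{claim}\label{cl:merge}
Merging preserves the invariants.
\end{claim}

\begin{proof}
The strings $\rho'$ that are merged into $\rho$ are pairwise incomparable extensions of $\rho$. Hence $\sum4^{-|\rho'|}\leq4^{-|\rho|}$, and (I1) follows. Invariant (I2) follows from (Z2).

For (I3), let $|\sigma|=n$, and suppose that $\D_{s-1}(\sigma i,\rho')$ is merged into $\D_s(\sigma i,\rho)$. The former cell is contained in $\D_{s-1}(\sigma,\rho'')$ for some $\rho''\preceq\rho'$. That cell is merged into the cell indexed by $\sigma$ and the unique prefix of $\rho'$ in $Z_s(n)$, which is $\hat\rho$. This gives the inclusion.

Finally, suppose that $\hat\rho\neq\rho$ and that $\D_s(\sigma i,\rho)$ is nonempty after merging. Then $n+1\leq s-1$. Since $d_s(\hat\rho)=n$, it follows that $t_s(\hat\rho)<s$. So $\U_{\hat\rho,s}=\U_{\hat\rho,s-1}$ and $d_{s-1}(\hat\rho)=n$. Thus $\rho\in Z_{s-1}(n+1)$, the cell is the same as at stage $s-1$, and it is still disjoint from $\U_{\hat\rho,s}$.
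\end{proof}

Define a functional $\Gamma$ by declaring $\Gamma^X\succeq\sigma$ whenever $X\in\D_s(\sigma,\rho)$ for some $s$ and $\rho$. The sets $\bigcup_\rho\D_s(\sigma,\rho)$ are nondecreasing in $s$, so (I2) and (I3) show that this definition is consistent. By (I1), $\Gamma$ has use~$u$. Observe that $\Gamma$ depends on $b$ only, and not on $A$ or~$\F$.

\subsection{When can the checkpoints be passed?}

Call $\rho$ \emph{stable} if $t_s(\rho)$ is eventually constant. In this case $d_s(\rho)$ and $\U_{\rho,s}$ reach limits $d(\rho)$ and $\U_\rho$. If $\rho\in Z_s(|\sigma|)$ for all large $s$, then from some stage on the cell $\D_s(\sigma,\rho)$ can only grow, so by (I1) it reaches a limit $\D(\sigma,\rho)$. This applies in particular when $\rho$ is stable and $|\sigma|=d(\rho)$. We say that a stable string $\rho$ is \emph{blocked} if
\[
\mu\bigl(\D(\sigma,\rho)\cap\U_\rho\bigr)>\tfrac12\,4^{-|\rho|}m(\sigma),\qquad\text{where }\sigma=A\uh d(\rho).
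\]

\begin{claim}\label{cl:pass}
Let $S$ be a sequence all of whose prefixes are stable and not blocked. Then there is an $X$ such that $\Gamma^X=A$ and $X\notin\U_\rho$ for all $\rho\prec S$.
\end{claim}

\begin{proof}
For each $n$, the prefix of $S$ in $Z_s(n)$ is eventually constant; call it $\pi_n$. We show by induction on $n$ that the cell $\D(A\uh n,\pi_n)$ is \emph{full}, meaning that its measure is $4^{-|\pi_n|}m(A\uh n)$. This is clear for $n=0$.

Assume it for $n$. Write $\sigma=A\uh n$, $\sigma i=A\uh(n+1)$ and $\rho=\pi_{n+1}$, so that $\hat\rho=\pi_n$. Consider the end of a stage $s>n$ by which all the approximations involved have settled, and suppose that $\D(\sigma i,\rho)$ is not full. Then it has room for one more cylinder of length $u(n+1)$. We will find a cylinder that can be added, which contradicts the fact that filling has terminated.

\medskip\noindent Case 1: $\hat\rho=\rho$. By (I2) and (I3), the only cells of length $n+1$ that can meet $\D(\sigma,\rho)$ are $\D_s(\sigma0,\rho)$ and $\D_s(\sigma1,\rho)$. Their total measure is less than
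\[
4^{-|\rho|}\bigl(m(\sigma0)+m(\sigma1)\bigr)\leq4^{-|\rho|}m(\sigma)=\mu(\D(\sigma,\rho)).
\]
All these sets are unions of cylinders of length $u(n+1)$. So one such cylinder lies in $\D(\sigma,\rho)$ and meets no cell of length $n+1$, and it can be added.

\medskip\noindent Case 2: $\hat\rho=\rho^-$ and $d(\hat\rho)=n$. Now the only cells of length $n+1$ that can meet $\D(\sigma,\hat\rho)$ are the four cells $\D_s(\sigma i',\hat\rho j)$ with $i',j\in\{0,1\}$. Their total measure is less than
\[
2\cdot4^{-|\hat\rho|-1}m(\sigma)=\tfrac12\,4^{-|\hat\rho|}m(\sigma)\leq\mu\bigl(\D(\sigma,\hat\rho)\setminus\U_{\hat\rho}\bigr).
\]
The last inequality holds because $\D(\sigma,\hat\rho)$ is full and $\hat\rho$ is not blocked. The set $\U_{\hat\rho}$ is a union of cylinders of length $n$, so again there is a cylinder of length $u(n+1)$ that can be added.

\medskip
The sets $\D(A\uh n,\pi_n)$ are therefore nonempty. They are clopen, and by (I3) they are nested. Let $X$ lie in their intersection, so that $\Gamma^X=A$. If $\rho\prec S$ and $n=d(\rho)$, then $\pi_n=\rho\neq\pi_{n+1}$, and the second part of (I3) gives $X\notin\U_\rho$.
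\end{proof}

\begin{claim}\label{cl:gain}
There is a constant $c$ such that $\delta_A(d(\rho))\geq g(|\rho|)-5|\rho|-c$ for every blocked string~$\rho$.
\end{claim}

\begin{proof}
For an arbitrary string $\rho$ and for $|\sigma|=n$, let $x_\rho(\sigma)$ be the supremum of $\mu(\D_s(\sigma,\rho)\cap\U_{\rho,s})$ over all stages $s$ with $d_s(\rho)=n$, or $0$ if there are no such stages. This is lower semicomputable, uniformly in $\rho$ and $\sigma$. The stages with $d_s(\rho)=n$ form an interval. On this interval $\U_{\rho,s}$ is constant, and the cells $\D_s(\sigma,\rho)$ with $|\sigma|=n$ are disjoint and can only grow. By \eqref{eq:small},
\[
\sum_{|\sigma|=n}x_\rho(\sigma)\leq2^{|\rho|-g(|\rho|)}.
\]
Since $\sum_\rho2^{-2|\rho|-1}=1$, we may apply (B) to the function given by
\[
y(\sigma,n)=\sum_\rho2^{g(|\rho|)-3|\rho|-1}x_\rho(\sigma)
\]
for $|\sigma|=n$, and by $y(\sigma,n)=0$ otherwise. If $\rho$ is blocked, $n=d(\rho)$ and $\sigma=A\uh n$, then $x_\rho(\sigma)\geq4^{-|\rho|-1}\M(\sigma)$. Hence $2^{g(|\rho|)-5|\rho|}\M(\sigma)=O(2^{-K(\sigma\mid n)})$, and the claim follows by taking logarithms.
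\end{proof}

For a nonempty finite set $E$ of valid indices, let $P_E$ be the computable set of strings that mention no index outside~$E$. All members of $P_E$ are stable.

\begin{claim}\label{cl:finite}
Only finitely many members of $P_E$ are blocked.
\end{claim}

\begin{proof}
Let $f(k)=d(\rho_k)$ if $\rho_k\in P_E$, and $f(k)=0$ otherwise. We can compute $f(k)$ from the settling times of the $\C^e_{j,s}$ with $e\in E$ and $j<g(|\rho_k|+1)$. So $f\in\F$ by (a), and $\delta_A(f(k))\leq b(k)$ for almost all~$k$. On the other hand, if $\rho_k\in P_E$ is blocked, then Claim~\ref{cl:gain} and \eqref{eq:g} give $\delta_A(f(k))\geq b(k)+|\rho_k|-c$. This can happen for only finitely many~$k$.
\end{proof}

It remains to choose the signal. Let $e_1,e_2,\dots$ be a (noneffective) list of the valid indices, and let $E_n=\{e_1,\dots,e_n\}$. By Claim~\ref{cl:finite} we can pick $p_1<p_2<\cdots$ such that $p_n$ has the form $\langle e_n,i\rangle$ and exceeds the length of every blocked member of $P_{E_n}$. Let $S$ be the sequence that has a $1$ exactly at the positions $p_n$.

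Every $\rho\prec S$ is stable. If $|\rho|\leq p_1$, then $\U_\rho=\emptyset$, so $\rho$ is not blocked. If $p_n<|\rho|\leq p_{n+1}$, then $\rho\in P_{E_n}$, and $\rho$ is not blocked by the choice of $p_n$. Let $X$ be given by Claim~\ref{cl:pass}. It computes $A$ with use~$u$. Every prefix of $S$ longer than $p_n$ mentions $e_n$, so $X\notin\C^{e_n}_j$ for all $j\geq g(p_n+1)$. Thus $X$ passes every clopen $\F$-test. This proves Theorem~\ref{thm:coding}, and with it Theorem~\ref{thm:demuth}.\qed

\subsection{Demuth randomness vs.\ lowness}\label{sec:lowness}

Let $J^A$ be a universal partial $A$-computable function. Recall that $A$ is \emph{strongly jump-traceable} if, for every computable, positive, nondecreasing and unbounded function $h$, there are uniformly c.e.\ sets $T_x$ with $|T_x|\leq h(x)$ such that $J^A(x)\in T_x$ for almost all $x$ in the domain of $J^A$. Greenberg and Turetsky~\cite{GT} proved that every such c.e.\ set is computed by a Demuth random sequence. Their theorem is the case $B=\emptyset$ of the following corollary.

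\begin{corollary}\label{cor:sjt}
If $A$ is strongly jump-traceable and $B$ is computed by a Demuth random sequence, then some Demuth random sequence computes $A\oplus B$ with use~$u$.
\end{corollary}

We rely on a result about cost functions. Let $c(x,s)\geq0$ be computable, nonincreasing in $x$ and nondecreasing in~$s$. It is \emph{benign} if from $j$ one can compute a bound on the size of any family of disjoint intervals $(x,s]$ with $c(x,s)\geq2^{-j}$. If $c$ is benign and $A$ is strongly jump-traceable, then $A$ has a computable approximation with $\sum_sc(x_s,s)<\infty$, where $s$ ranges over the stages at which $A_s\neq A_{s-1}$ and $x_s$ is the least position that changes. This was proved in~\cite{GN} for c.e.\ sets and in~\cite{DDGT} in general.

\begin{proof}[Proof of Corollary~\ref{cor:sjt}]
We first show that for every $\omega$-c.a.\ function $f$,
\begin{equation}\label{eq:slow}
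\KA(A\uh f(k))\leq k+O(1).
\end{equation}
Increasing $f$ and delaying its approximation, we may assume that $f_s(k)$ is nondecreasing in $s$ and at most~$s$. Let $c(x,s)$ be the sum of $2^{-k}$ over all $k\leq s$ with $x<f_s(k)$. If $c(x,s)\geq2^{-j}$, then the approximation to $f(k)$ changes during $(x,s]$ for some $k\leq j$. So $c$ is benign. Fix an approximation $(A_s)$ with finite total cost.

From stage $k$ on, keep a weight $2^{-k}$ on the string $A_s\uh f_s(k)$. When this string is replaced by an extension, move the weight forward. When it is replaced by any other string, leave the old weight where it is and use a fresh one. The total weight used is at most $2+\sum_sc(x_s,s)$. So the total weight that ends up on extensions of $\sigma$ is a constant multiple of a lower semicomputable semimeasure. It is at least $2^{-k}$ for $\sigma=A\uh f(k)$, which proves \eqref{eq:slow}.

The product of two copies of $\M$, applied to the even and the odd bits of a string, is a semimeasure. Also, $K((A\oplus B)\uh n\mid n)\geq K(B\uh\lfloor n/2\rfloor\mid\lfloor n/2\rfloor)-O(1)$. Therefore
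\[
\delta_{A\oplus B}(n)\leq\KA(A\uh\lceil n/2\rceil)+\delta_B(\lfloor n/2\rfloor)+O(1).
\]
By \eqref{eq:slow} and Theorem~\ref{thm:demuth} applied to $B$, the sequence $A\oplus B$ satisfies condition (iv) with $b(k)=3k$.
\end{proof}

A sequence $A$ is a \emph{base for Demuth randomness} if it is computed by a sequence that is Demuth random relative to~$A$. Nies~\cite{Nies12} showed that every base is strongly jump-traceable, and Greenberg and Turetsky~\cite{GT} showed that the converse fails. Theorem~\ref{thm:coding} identifies the missing condition: it is the relativization of \eqref{eq:slow} to $A$ in the choice of~$f$.

\begin{theorem}\label{thm:bases}
A sequence $A$ is a base for Demuth randomness if and only if $\KA(A\uh f(k))\leq k+O(1)$ for every function $f$ that is $\omega$-c.a.\ relative to~$A$.
\end{theorem}

\begin{proof}
Let $\F$ be the class of functions that are $\omega$-c.a.\ relative to $A$. Suppose that $\Phi^X=A$, where $X$ is Demuth random relative to $A$, and let $f\in\F$. Enumerate $\Phi^{-1}(A\uh f(k))$ for as long as its measure stays at most $2^{-k}$. This gives a Demuth test relative to $A$. Since $X$ passes it, $\mu(\Phi^{-1}(A\uh f(k)))>2^{-k}$ for almost all $k$, and the inequality follows from (A).

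Conversely, assume the inequality for all $f\in\F$. We first check that $A$ is strongly jump-traceable. Given $h$, let $k(x)=\lfloor\frac12\log h(x)\rfloor$, and let $f(k)$ be the largest use of a convergent computation $J^A(x)$ with $k(x)=k$ (or $0$ if there is none). Then $f\in\F$, so $\M(A\uh f(k(x)))>1/h(x)$ for almost all $x$. Hence the c.e.\ sets
\[
T_x=\{J^\sigma(x)\mid J^\sigma(x)\text{ converges and }\M(\sigma)>1/h(x)\}
\]
contain $J^A(x)$ for almost all $x$ in its domain. Strings that give different values are incomparable, so $|T_x|\leq h(x)$.

It follows that $A$ is $K$-trivial~\cite{DG}, hence superlow and jump-traceable~\cite{Nies}. By a theorem of Cole and Simpson~\cite{CS}, these two properties imply the following: any function that has an $A$-computable approximation with a \emph{computably} bounded number of changes is $\omega$-c.a.

We use this to show that $\F$ is admissible. Property (a) is clear. For (b), let $f\in\F$ have an $A$-computable approximation whose number of changes is bounded by $q\leq_TA$. Let $F(k,j)$ be the value that this approximation reaches at $k$ when all changes after the first $j$ are ignored. By the result just quoted, $F$ and $q$ are $\omega$-c.a. Let $F_s$ and $q_s$ be approximations witnessing this. Then $F_s(k,q_s(k))$ is a computable approximation to $f(k)$. Its settling time can be computed from the settling times of $q_s(k)$ and of $F_s(k,q(k))$. As functions of $k$, both of these belong to $\F$, so (b) holds.

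Since $\delta_A(n)\leq\KA(A\uh n)$, Theorem~\ref{thm:coding} applies with $b(k)=2k$. It gives a sequence that computes $A$ and passes all clopen $\F$-tests. By Lemma~\ref{lem:clopen} relativized to $A$, this sequence is Demuth random relative to~$A$.
\end{proof}

\section{2-randomness vs.\ Kolmogorov complexity}

Miller~\cite{Miller} and Nies, Stephan and Terwijn~\cite{NST} proved that a sequence is 2-random if and only if infinitely many of its prefixes have maximal plain complexity, up to a constant. The gain allows us to state an analogue of their theorem for the whole downward closure of the 2-random sequences.

\begin{theorem}\label{thm:2random}
A sequence $A$ is computed by a 2-random sequence if and only if $\liminf_n\delta_A(n)<\infty$. In this case some 2-random sequence computes $A$ with use~$u$.
\end{theorem}

One direction follows the proof of Miller's theorem given in~\cite{BMSV}, and uses the following result of Conidis~\cite{Conidis}. Let $(\Y_n)$ be uniformly effectively open sets of measure at most $\varepsilon$, and let $\varepsilon'>\varepsilon$, where both numbers are rational. Then one can uniformly find a set that is effectively open relative to $\emptyset'$, has measure at most $\varepsilon'$, and contains every sequence that lies in almost all $\Y_n$.

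\begin{proof}
Suppose that $\Phi^X=A$ and $\delta_A(n)\to\infty$. By Lemma~\ref{lem:cover}, for each $j$ we have $X\in\Y_{n,j}$ for almost all~$n$. The result of Conidis then gives a Martin-L\"of test relative to $\emptyset'$ that captures $X$. So $X$ is not 2-random.

For the converse, run the construction of Section~\ref{sec:construction} without checkpoints, that is, with $Z_s(n)=\{\Lambda\}$ for all $s$ and $n$. By Case~1 in the proof of Claim~\ref{cl:pass}, the limit cells $\D(\sigma)=\D(\sigma,\Lambda)$ have measure $m(\sigma)$. They are clopen and uniformly effectively open, and every member of the compact set $\bigcap_n\D(A\uh n)$ computes $A$ with use~$u$. Assume that no member of this set is 2-random. We show that $\delta_A(n)\to\infty$.

Let $(\OO^Z_j)_{j\in\omega}$ be a universal Martin-L\"of test relative to $Z$, uniformly in $Z$, with $\mu(\OO^Z_j)\leq2^{-j}$ for every oracle~$Z$. Let $\emptyset'[n]$ be the finite set enumerated into $\emptyset'$ by stage~$n$. Fact (B) applies to the function given by
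\[
y(\sigma,n)=\sum_j2^{j/2-2}\,\mu\bigl(\D(\sigma)\cap\OO_j^{\emptyset'[n]}\bigr)
\]
for $|\sigma|=n$, and by $y(\sigma,n)=0$ otherwise. Fix $j$. By compactness, some $\D(A\uh l)$ is contained in a part of $\OO^{\emptyset'}_j$ that is enumerated using finitely many bits of $\emptyset'$. So $\D(A\uh n)\subseteq\OO_j^{\emptyset'[n]}$ for all large~$n$. For such $n$ we have $y(A\uh n,n)\geq2^{j/2-3}\M(A\uh n)$, and hence $\delta_A(n)\geq j/2-O(1)$, where the constant does not depend on~$j$.
\end{proof}

\section{Weak 2-randomness vs.\ genericity}

By the minimal pair theorem of~\cite{BP}, no weakly 2-generic sequence is computed by a Demuth random one, so all of these sequences have a large gain. Weak 2-randomness behaves very differently. Building on work of Barmpalias, Downey and Ng~\cite{BDN}, Bienvenu and Porter showed that every comeager set has \emph{some} member that is computed by a weakly 2-random sequence. Their argument builds the generic and the random sequence together. We show that the generic sequence can be given in advance.

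\begin{theorem}\label{thm:w2r}
Every weakly 2-generic sequence is computed by a weakly 2-random sequence.
\end{theorem}

The hypothesis cannot be weakened to pb-genericity. Indeed, $\emptyset'$ computes a pb-generic sequence~\cite{DJS}, while a weakly 2-random sequence computes no noncomputable $\Delta^0_2$ set (see~\cite{DH}).

As in~\cite{BDN,BP}, the oracle will indicate which null classes it is going to avoid, and the functional will guess at the level at which each of them is avoided. The new point is that, when a guess turns out to be wrong, the oracles it has used are handed over to the next guess along with the output they have already produced.

Fix uniformly effectively open sets $\U^e_k$ such that every $\Pi^0_2$ class equals $\bigcap_k\U^e_k$ for some~$e$. We describe a computable construction carried out by a tree of \emph{coders}. A coder has a nonempty clopen \emph{home} $\HH$, a \emph{label} $\sigma$, an effectively open \emph{forbidden set} $\V$, and a \emph{quota} $\eta$, which is a power of~2. It is active from the time it is started until it is stopped, if ever. The \emph{current label} of a sequence is the label of the most recently started coder whose home contains it. We begin with one coder, which has home $\cs$, label $\Lambda$, forbidden set $\emptyset$ and quota~1, and is never stopped.

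Each coder $(\HH,\sigma,\V,\eta)$ runs one \emph{line} for every pair $(e,\xi)$, where $\xi$ is a proper extension of~$\sigma$. Number these lines by $i\in\omega$, and let $\eta_i=2^{-i-2}\eta$. Line $i$ owns a clopen set $\LL_i\subseteq\HH$, which is initially empty. Each child of the coder belongs to a line $(e,\xi)$ and has a \emph{level}~$k$. Its forbidden set is $\V\cup\U^e_k$, enumerated as $\V[s]\cup\U^e_k[s]$. The $r$-th child started in line $i$, for $r\geq1$, has quota $2^{-r-1}\eta_i$.

At stage $s$, the active coders that were started before stage $s$ act in turn, oldest first. The coder $(\HH,\sigma,\V,\eta)$ does the following.
\begin{itemize}
\item[(1)] It examines each active child, say with home $\HH'$ and level $k$ in line $(e,\xi)$. If $\mu(\HH'\setminus(\V[s]\cup\U^e_k[s]))$ is less than the child's quota, it stops the child and all its descendants. It then splits $\HH'\cap\U^e_k[s]$ into finitely many clopen sets on which the current label is constant. On each of them it starts, in the same line, a child of level $k+1$ with that label.
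\item[(2)] For each $i\leq s$ with $\mu(\LL_i\setminus\V[s])<\eta_i$, it chooses a clopen subset of $\HH\setminus\V[s]$ of measure $\eta_i$ that is disjoint from all the sets $\LL_{i'}$. It adds this set to $\LL_i$, and starts on it a child of level $0$ in line $i=(e,\xi)$, with label~$\xi$.
\end{itemize}

Step (2) can always be carried out. A coder that acts at stage $s$ has $\mu(\HH\setminus\V[s])\geq\eta$, since otherwise its parent would have stopped it. We always have $\mu(\LL_{i'}\setminus\V[s])<2\eta_{i'}$, and $\sum_{i'}2\eta_{i'}=\eta$. So when line $i$ has less than $\eta_i$, more than $\eta_i$ is still free.

The active children of a coder have disjoint homes. Hence, while a coder is active, the only coders started inside its home are its descendants, and the points of $\HH\setminus\bigcup_i\LL_i$ have current label~$\sigma$. It follows that the current label of a sequence is only ever replaced by an extension. Let $\Delta^X$ be the union of the successive labels of $X$. This defines a Turing functional. Call a coder \emph{permanent} if it is never stopped.

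\begin{claim}\label{cl:line}
If a coder is permanent and $\bigcap_k\U^e_k$ is null, then each of its lines $(e,\xi)$ contains a permanent child.
\end{claim}

\begin{proof}
Let $i$ be the number of the line. Each addition to $\LL_i$ has measure $\eta_i$, so there are only finitely many additions, and the final set satisfies $\mu(\LL_i\setminus\V)\geq\eta_i$. Suppose that every child in the line is eventually stopped. When a child of level $k$ is stopped, every point of its home outside $\V$ lies in $\U^e_k$ and passes to a child of level $k+1$, except for a set whose measure is less than the child's quota. These quotas add up to at most $\eta_i/2$. So a subset of $\LL_i\setminus\V$ of measure at least $\eta_i/2$ passes through all the levels, and is contained in $\bigcap_k\U^e_k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w2r}]
Let $G$ be weakly 2-generic, and let $e_0,e_1,\dots$ list the indices $e$ such that $\bigcap_k\U^e_k$ is null. We choose permanent coders $(\HH_n,\sigma_n,\V_n,\eta^{(n)})$ with $\sigma_n\prec G$, starting with the initial one.

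Given the $n$-th coder, consider the set of labels of its permanent children in the lines of the form $(e_n,\xi)$. This set is $\Sigma^0_2$, because permanence is a $\Pi^0_1$ property. Every label in line $(e_n,\xi)$ extends $\xi$, so by Claim~\ref{cl:line} the set is dense above $\sigma_n$. Adding the strings incomparable with $\sigma_n$ makes it dense, so it contains a prefix of~$G$. Let the $(n+1)$-st coder be a permanent child with such a label in one of these lines.

The closed sets $\HH_n\setminus\V_n$ are nested, and each has positive measure. Let $X$ belong to all of them. Each $\V_{n+1}$ contains some $\U^{e_n}_k$, so $X$ is weakly 2-random. The labels $\sigma_n$ are prefixes of $G$ of increasing length, and $\Delta^X$ extends each of them. Hence $\Delta^X=G$.
\end{proof}

\section{Conclusion}

The first table collects the criteria we have obtained.

\begin{center}
\begin{tabular}{|l|l|}
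\hline
$A$ is computed by a sequence that is & if and only if\\
\hline
Demuth random & $\delta_A(f(k))\leq k+O(1)$ for all $\omega$-c.a.\ $f$\\
\hline
2-random & $\liminf_n\delta_A(n)<\infty$\\
\hline
Demuth random relative to $A$ & $\KA(A\uh f(k))\leq k+O(1)$ for all $f$\\
 & that are $\omega$-c.a.\ relative to $A$\\
\hline
\end{tabular}
\end{center}

\noindent In each case the use can be taken to be $n+O(\log n)$. The second table complements the one in~\cite{BP}. For each pair of notions, it records how many of the generic sequences are computed by a random one.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $n$-gen.\ ($n\geq2$) & weakly 2-gen. & pb-gen. & 1-gen.\\
\hline
2-random & none & none & none & some\\
\hline
Demuth random & none & none & none & some\\
\hline
weakly 2-random & all & all & some & some\\
\hline
1-random & all & all & all & all\\
\hline
\end{tabular}
\end{center}

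\noindent Here `some' means at least one but not all. The entries in the first two rows are from~\cite{Kautz,NST,BP}, and Theorems~\ref{thm:demuth} and~\ref{thm:2random} say exactly which 1-generic sequences occur there. The two entries `all' in the third row are Theorem~\ref{thm:w2r}.

We have not found a criterion in terms of Kolmogorov complexity for being computed by a weakly 2-random sequence. By Theorems~\ref{thm:2random} and~\ref{thm:w2r}, such a criterion would have to allow the gain to tend to infinity. We also leave open the question that closes~\cite{BP}, which asks for natural notions of randomness and genericity such that the former never computes the latter, although the two need not form a minimal pair.

\end{document}
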